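\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\M}{\mathsf M}
\newcommand{\W}{\mathsf W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[A dimension count for the product identities]{A dimension count for the product identities on Hilbert schemes of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Hilbert scheme $X^{[n]}$ of a $K3$ surface $X$, Barros, Flapan, Marian and Silversmith established a system of identities in the Chow rings $CH_\star(X^{[n]}\times X^\ell)$ which extends the Beauville--Voisin identity. We give a short proof of their theorem in its most general form. All the identities follow from one criterion: a tautological cycle of dimension $e$ vanishes if it is killed by more than $e$ of the projections forgetting a factor $X$. The proof uses no Nakajima operators, and needs neither Lehn's formulas in Chow nor the de~Cataldo--Migliorini decomposition.
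\end{abstract}

\maketitle

\section{Introduction}

Many relations which are evident in the cohomology of a holomorphic symplectic variety are expected to hold already in its Chow ring. The model is a complex projective $K3$ surface $X$. Beauville and Voisin \cite{BV} showed that all points on rational curves in $X$ have the same class $c_X$, and decomposed the small diagonal of $X^3$ in terms of this class. With $\overline\Delta=\Delta-X\times c_X$, their identity can be written
\[
\overline\Delta_{01}\cdot\overline\Delta_{02}\cdot\overline\Delta_{03}=0\quad\text{in}\quad CH_2(X\times X^3).
\]
Here and below, Chow groups have rational coefficients.

Now let $\M$ be a projective fine moduli space of stable sheaves on $X$, of dimension $m\geq2$, with universal sheaf $\cF$ on $\M\times X$. It contains sheaves $F$ with $c_2(F)\in\Q\,c_X$ \cite{OG1}, and they all define the same class $c_\M\in CH_0(\M)$ \cite{MZ}. We fix such an $F$ and set
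\[
\overline\cF=\cF-\cO_\M\boxtimes F\quad\text{in}\quad K(\M\times X).
\]
The Chern classes of $\cF$ give rise to tautological rings $R_\star(\M\times X^N)$, recalled in Section \ref{sec:taut}. A superscript $(t)$ will indicate that a class is pulled back using the factor $X$ labeled $t$. Barros, Flapan, Marian and Silversmith proposed the following.

\begin{conjecture}[\cite{BFMS}]\label{conj}
If $\alpha\in R^d(\M)$ and $d+\ell>m$, then for all $i_1,\dots,i_\ell\geq0$,
\begin{equation}\label{eq:conj}
\alpha\cdot\ch_{i_1}(\overline\cF^{(1)})\cdots\ch_{i_\ell}(\overline\cF^{(\ell)})=0\quad\text{in}\quad CH_\star(\M\times X^\ell).
\end{equation}
\end{conjecture}

Their main theorem is the case of the Hilbert scheme $\M=X^{[n]}$, where $\cF=\cI_n$ is the ideal sheaf of the universal subscheme $\cZ_n$. They prove it in a stronger form, which allows further factors of $X$ and also involves the class $\cO_{\overline\Delta}=\cO_\Delta-\cO_{X\times c}$, for a point $c$ representing $c_X$. This is the statement we reprove.

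\begin{theorem}[{\cite[Theorems 2 and 2$^*$]{BFMS}}]\label{thm:main}
Let $n,\ell\geq1$ and $k\geq0$, and let $\alpha\in R^d(X^{[n]}\times X^k)$ with
\[
d+\ell>2n+2k.
\]
For each factor $t$ of $X^\ell$, let $\cG_t$ be either $\overline\cI_n^{(t)}$, or $\cO_{\overline\Delta_{s_t,t}}$ for some factor $s_t$ of $X^k$. Then for all $i_1,\dots,i_\ell\geq0$,
\[
\alpha\cdot\ch_{i_1}(\cG_1)\cdots\ch_{i_\ell}(\cG_\ell)=0\quad\text{in}\quad CH_\star(X^{[n]}\times X^k\times X^\ell).
\]
In particular, taking $k=0$, Conjecture \ref{conj} is true for $X^{[n]}$.
\end{theorem}

Writing also $\overline\Delta=\Delta_\M-\M\times c_\M$ on $\M\times\M$, we recover the consequences drawn in \cite{BFMS}.

\begin{corollary}\label{cor}
Let $\M=X^{[n]}$, $\alpha\in R^d(\M)$ and $d+\ell>2n$. Then, with $\alpha$ placed on the factor labeled $0$,
\begin{equation}\label{eq:diagonals}
\alpha\cdot\overline\Delta_{01}\cdots\overline\Delta_{0\ell}=0\quad\text{in}\quad CH_\star(\M\times\M^\ell).
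\end{equation}
Hence every tautological zero-cycle on $\M$ is a multiple of $c_\M$, and the modified diagonal $\Gamma^{2n+1}(\M,c_\M)$ of \cite{OG2} is zero.
\end{corollary}

The product shape of the cycles in Theorem \ref{thm:main} turns out to matter very little. Let $p_t$ denote the projection which forgets the factor $X$ labeled $t$. We show:

\begin{theorem}\label{thm:criterion}
Let $\gamma\in R_e(X^{[n]}\times X^N)$ be a tautological class of dimension $e$. If $p_{t\star}\gamma=0$ for more than $e$ indices $t$, then $\gamma=0$.
\end{theorem}

Theorem \ref{thm:main} follows by computing the dimension of the product. As for Theorem \ref{thm:criterion}, its analogue on $X^N$ is a pigeonhole argument (Lemma \ref{lem:count}). To reduce to that case, we multiply $\gamma$ by Chern characters of $\cI_n$ on new copies of $X$, and push forward along $X^{[n]}$. The resulting classes determine $\gamma$ (Lemma \ref{lem:detect}) and are tautological (Lemma \ref{lem:push}). The point is that they also inherit the hypothesis on $\gamma$. Each new copy of $X$ adds two dimensions, but the universal subscheme has codimension two and removes them again.

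The proof in \cite{BFMS} carries the identities themselves through an induction on $n$. It must therefore detect the vanishing of a cycle on $X^{[n+1]}$ on $X^{[n]}\times X$. This is done with the description of the Chow groups of Hilbert schemes by de~Cataldo and Migliorini \cite{dCM}, together with the lift to Chow of Lehn's commutator formulas by Maulik and Negu\c{t} \cite{MN}. A second route, indicated in the addendum of \cite{BFMS}, goes through the multiplicative Chow--K\"unneth decomposition of \cite{NOY}, which rests on the same two results. We use none of these. Our inputs are the relations of \cite{BV}, Grothendieck--Riemann--Roch, and standard facts on the Hilbert scheme, chiefly two formulas from the first section of \cite{EGL}. One induction remains, but it only shows that certain pushforwards are tautological, and keeps track of no degrees or normalizations.

Each of the three lemmas has close antecedents, though we prove all three. The plan of moving a cycle from $X^{[n]}$ to powers of $X$, and there writing it in a normal form, is due to Voisin \cite{V1}, who uses \cite{dCM} for the first step. She proved the vanishing of the modified diagonal in \cite{V2} along these lines, by means of her theorem on universally defined cycles \cite{V3}. Counts similar to Lemma \ref{lem:count} occur in that proof and in the case $n=1$ of \cite{BFMS}. Lemma \ref{lem:detect} comes from Markman's formula for the diagonal \cite{M}, read in the Chow ring as in \cite{MZ} and factored through powers of $X$ as in \cite{Bu} and \cite[Section 2]{NOY}. Lemma \ref{lem:push} is the recursion of Ellingsrud, G\"ottsche and Lehn \cite{EGL}, which was run in Chow groups in \cite{V1}. What we add is the criterion of Theorem \ref{thm:criterion}, and the observation that these elementary tools are enough to prove it.

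Section \ref{sec:powers} contains the definitions and the first two lemmas. Both theorems are proved in Section \ref{sec:hilb}. Section \ref{sec:general}, on which the theorems do not depend, derives Corollary \ref{cor} and explains what is missing for other moduli spaces.

\section{Tautological rings and powers of the surface}\label{sec:powers}

Pullbacks under projections are usually left out of the notation. On any product having $\M$ as a factor, $q$ denotes the projection forgetting $\M$.

\subsection{Tautological classes}\label{sec:taut}

The \emph{Beauville--Voisin ring} $R_\star(X^N)$ is the $\Q$-subalgebra of $CH_\star(X^N)$ generated by the diagonals $\Delta_{st}$, the classes $c_X^{(t)}$, and the classes $D^{(t)}$ for divisors $D$ on $X$.

\begin{definition}
A class on $\M\times X^N$ is \emph{polynomial} if it is a polynomial in the classes $\ch_i(\cF^{(t)})$ with coefficients in $R_\star(X^N)$. It is \emph{tautological} if it is the pushforward of a polynomial class on $\M\times X^N\times X^r$ for some $r\geq0$.
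\end{definition}

One can always increase $r$ by inserting factors $c_X$, and the product of pushforwards along $X^r$ and $X^{r'}$ is a pushforward along $X^{r+r'}$. So the tautological classes form a graded ring $R_\star(\M\times X^N)$; as usual, a lower index gives the dimension and an upper index the codimension. These are the rings of \cite[Section 2.1]{BFMS}. Indeed, the latter are closed under forgetting factors of $X$, and are generated by polynomial classes together with the pushforwards to $\M$ of polynomial classes on $\M\times X$.

Since $c_2(X)=24\,c_X$ by \cite{BV}, Grothendieck--Riemann--Roch gives
\begin{equation}\label{eq:chdiag}
\ch(\cO_\Delta)=\Delta-2\,c_X\times c_X\ \in\ R_\star(X^2).
\end{equation}

\subsection{A count in the Beauville--Voisin ring}

We abbreviate $c_X^{(t)}$ to $c^{(t)}$. By \cite{BV}, the product of two divisors on $X$ is a multiple of $c_X$, and
\begin{equation}\label{eq:bv}
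\begin{aligned}
\Delta_{12}\cdot c^{(1)}&=c^{(1)}c^{(2)},\\
\Delta_{12}\cdot D^{(1)}&=D^{(1)}c^{(2)}+c^{(1)}D^{(2)},\\
\Delta_{12}\cdot\Delta_{12}&=24\,c^{(1)}c^{(2)},\\
\Delta_{12}\cdot\Delta_{13}&=\Delta_{12}\,c^{(3)}+\Delta_{13}\,c^{(2)}+\Delta_{23}\,c^{(1)}\\
&\qquad-c^{(1)}c^{(2)}-c^{(1)}c^{(3)}-c^{(2)}c^{(3)}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:count}
Let $\beta\in R_e(X^N)$.
\begin{enumerate}
\item[(i)] For every $t$, we have $p_{t\star}\beta\in R_e(X^{N-1})$.
\item[(ii)] If $p_{t\star}\beta=0$ for all $t$ in a set $T$ with $|T|>e$, then $\beta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a monomial in the generators \emph{reduced} if no index occurs in it twice. Reduced monomials span $R_\star(X^N)$. Indeed, as long as an index of a diagonal is repeated, one of the relations \eqref{eq:bv} lowers the number of diagonals. Any remaining repetition is a product of divisors and classes $c_X$ on a single factor, hence a multiple of $c_X$.

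Applied to a reduced monomial, $p_{t\star}$ erases the factor $c^{(t)}$ or $\Delta_{st}$ if there is one, and gives zero otherwise. This proves (i).

The dimension of a reduced monomial is a sum over the $N$ indices. An index contributes $0$ if it carries $c_X$, contributes $1$ if it carries a divisor or belongs to a diagonal, and contributes $2$ if it does not occur. Since $|T|>e$, every reduced monomial of dimension $e$ thus contains $c^{(t)}$ for some $t\in T$, and is killed by the corresponding operator
\[
\epsilon_t(\eta)=\eta-c^{(t)}\cdot p_t^\star\,p_{t\star}\eta.
\]
The operators $\epsilon_t$ commute, being correspondences acting on different factors. Hence $\prod_{t\in T}\epsilon_t$ kills $R_e(X^N)$. It also fixes $\beta$, which proves (ii).
\end{proof}

\subsection{Detecting cycles on the moduli space}

We recall that $\M$ is smooth and irreducible of dimension $m=2-\chi(F,F)$, that its tangent bundle is the relative $\mathcal Ext^1$ of $\cF$ with itself, and that it is deformation equivalent to $X^{[m/2]}$ \cite[Chapter 10]{H}. Its topological Euler number is therefore positive \cite{G}. Only the case $\M=X^{[n]}$ is needed for the two theorems.

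For a sequence $a=(a_1,\dots,a_r)$ of nonnegative integers, $r\geq0$, set
\[
\mu_a=\ch_{a_1}(\cF^{(1)})\cdots\ch_{a_r}(\cF^{(r)})\ \in\ CH_\star(\M\times X^r).
\]
Given a smooth projective variety $Y$ and a class $\gamma\in CH_\star(\M\times Y)$, we multiply on $\M\times Y\times X^r$ and define
\[
\gamma_a=q_\star(\gamma\cdot\mu_a)\ \in\ CH_\star(Y\times X^r).
\]

\begin{lemma}\label{lem:detect}
If $\gamma_a=0$ for all sequences $a$, then $\gamma=0$.
\end{lemma}

\begin{proof}
Let $\M'$ be a second copy of $\M$, with universal sheaf $\cE$, and let $\pi$ denote projection along auxiliary copies of $X$. Consider the complex
\[
\W=R\pi_\star R\mathcal Hom(\cE,\cF)[1]\quad\text{on}\quad\M'\times\M.
\]
We first check Markman's formula $c_m(\W)=\Delta_\M$. For distinct points $E,E'\in\M$, stability and Serre duality give $\operatorname{Hom}(E,E')=\operatorname{Ext}^2(E,E')=0$. So away from the diagonal $\W$ is a vector bundle of rank $m-2$, and the localization sequence shows that $c_m(\W)=u\,\Delta_\M$ with $u\in\Q$. The restriction of $\W$ to the diagonal has $K$-theory class $T_\M-2\,\cO_\M$. Restricting the last equality therefore gives $c_m(T_\M)=u\,c_m(T_\M)$, and $u=1$ because the Euler number is nonzero.

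Now $c_m(\W)$ is a polynomial in the homogeneous components of
\[
\ch(\W)=-\pi_\star\big(\ch(\cE^\vee)\cdot\td(X)\cdot\ch(\cF)\big).
\]
Writing each product of $r$ pushforwards along $X$ as one pushforward along $X^r$, we obtain a finite sum
\[
\Delta_\M=\sum_a\pi_\star(\eta_a\cdot\mu_a),\qquad\eta_a\in CH_\star(\M'\times X^r),
\]
where $r$ is the length of $a$. By the projection formula, on $\M'\times Y$ we have
\[
\gamma=q_\star(\Delta_\M\cdot\gamma)=\sum_a\pi_\star(\eta_a\cdot\gamma_a)=0.\qedhere
\]
\end{proof}

\section{The vanishing for \texorpdfstring{$\M=X^{[n]}$}{the Hilbert scheme}}\label{sec:hilb}

In this section $\M=X^{[n]}$ and $\cF=\cI_n$. Since $\cZ_n$ has codimension two,
\begin{equation}\label{eq:low}
\ch_0(\cI_n)=1,\qquad\ch_1(\cI_n)=0,\qquad\ch_2(\cI_n)=-[\cZ_n].
\end{equation}

\subsection{Pushing forward along the Hilbert scheme}

The nested Hilbert scheme $X^{[n,n+1]}=\mathbb P(\cI_n)$ is a smooth projective variety parametrizing pairs $\xi\subset\xi'$ of subschemes of lengths $n$ and $n+1$. It comes with maps
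\[
X^{[n]}\times X\ \xleftarrow{\ \sigma\ }\ X^{[n,n+1]}\ \xrightarrow{\ \psi\ }\ X^{[n+1]},
\]
where $\sigma$ records $\xi$ and the residual point, while $\psi$ records $\xi'$ and is generically finite of degree $n+1$. We label the copy of $X$ on the left by $0$, and keep the names $\sigma,\psi$ after taking the product with $X^N$. Let $\cL=\cO_{\mathbb P(\cI_n)}(1)$ and $\lambda=c_1(\cL)$. The exact sequence relating the two universal ideals, and Lemma 1.1, both in \cite[Section 1]{EGL}, give
\begin{align}
\psi^\star\ch(\cI_{n+1}^{(t)})&=\sigma^\star\ch(\cI_n^{(t)})-\exp(\lambda)\cdot\sigma^\star\ch(\cO_{\Delta_{0t}}),\label{eq:egl1}\\
\sigma_\star(\lambda^j)&=(-1)^j\,c_j(-\cI_n^{(0)}).\label{eq:egl2}
\end{align}

\begin{lemma}\label{lem:push}
If $\gamma\in R_\star(X^{[n]}\times X^N)$, then $q_\star\gamma\in R_\star(X^N)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:count}(i) it is enough to treat polynomial classes. We use induction on $n$, for all $N$ at once. For $n=1$, a polynomial class lies in $R_\star(X^{1+N})$ by \eqref{eq:chdiag}, and Lemma \ref{lem:count}(i) applies.

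Let $\gamma$ be polynomial on $X^{[n+1]}\times X^N$. By \eqref{eq:egl1} and \eqref{eq:chdiag}, $\psi^\star\gamma$ is a sum of terms $\lambda^j\cdot\sigma^\star\delta$ with $\delta$ polynomial on $X^{[n]}\times X^{1+N}$. Hence $\sigma_\star\psi^\star\gamma$ is polynomial, by \eqref{eq:egl2}. The class
\[
(n+1)\,q_\star\gamma=q_\star\psi_\star\psi^\star\gamma=p_{0\star}\,q_\star(\sigma_\star\psi^\star\gamma)
\]
then lies in $R_\star(X^N)$, by the induction hypothesis and Lemma \ref{lem:count}(i).
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

Let $T$ be the set of indices $t$ with $p_{t\star}\gamma=0$, so that $|T|>e$. By Lemma \ref{lem:detect} with $Y=X^N$, we must show that $\gamma_a=0$ for every sequence $a$. By \eqref{eq:low}, an entry $a_j=1$ makes $\gamma_a$ zero, and an entry $a_j=0$ makes it the pullback of the class obtained by deleting that entry. We may thus assume that all $a_j\geq2$.

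By Lemma \ref{lem:push}, the class $\gamma_a$ lies in $R_\star(X^N\times X^r)$. Its dimension is
\[
e-\sum_{j=1}^r(a_j-2)\ \leq\ e\ <\ |T|.
\]
For $t\in T$, the class $\mu_a$ does not involve the factor $t$ of $X^N$, so
\[
p_{t\star}\gamma_a=q_\star\big((p_{t\star}\gamma)\cdot\mu_a\big)=0.
\]
Lemma \ref{lem:count}(ii) now gives $\gamma_a=0$.\qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $\gamma=\alpha\cdot\ch_{i_1}(\cG_1)\cdots\ch_{i_\ell}(\cG_\ell)$. The total Chern character $\ch(\cG_t)$ equals
\[
\ch(\cI_n^{(t)})-1+n\,c^{(t)}\qquad\text{or}\qquad\ch(\cO_{\Delta_{s_t,t}})-c^{(t)}.
\]
By \eqref{eq:chdiag} and \eqref{eq:low}, it is a polynomial class with no components in codimension $0$ or $1$. So $\gamma$ is tautological, and we may assume that all $i_t\geq2$.

Let $T=\{t: i_t=2\}$. For $t\in T$, the only term of the product involving the factor $t$ is $\ch_2(\cG_t)$, which equals
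\[
n\,c^{(t)}-[\cZ_n]^{(t)}\qquad\text{or}\qquad\Delta_{s_t,t}-c^{(t)}.
\]
Its pushforward under $p_t$ is $n-n=0$ or $1-1=0$. Thus $p_{t\star}\gamma=0$ for all $t\in T$. As $i_t\geq3$ for the other $\ell-|T|$ indices, the dimension of $\gamma$ is
\[
2n+2k-d-\sum_{t=1}^\ell(i_t-2)\ \leq\ 2n+2k-d-\ell+|T|\ <\ |T|.
\]
By Theorem \ref{thm:criterion}, $\gamma=0$.\qed

\section{Diagonal products and general moduli spaces}\label{sec:general}

\subsection{Proof of Corollary \ref{cor}}

We show that for any $\M$, any $\alpha\in CH_\star(\M)$ and any $\ell\geq1$, the vanishing \eqref{eq:diagonals} is equivalent to the system of identities \eqref{eq:conj}. This recovers Theorem 1 of \cite{BFMS}, which is also deduced there from Markman's formula.

Apply Lemma \ref{lem:detect} in turn to each of the last $\ell$ factors of $\M\times\M^\ell$. The correspondence $\overline\Delta$ takes $\mu_a$ on its second factor to $\overline\mu_a=\mu_a-\mu_a|_{\{F\}\times X^r}$ on its first. So \eqref{eq:diagonals} holds if and only if
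\[
\alpha\cdot\overline\mu_{a(1)}\cdots\overline\mu_{a(\ell)}=0
\]
for all sequences $a(1),\dots,a(\ell)$, each placed on its own copies of $X$. For sequences of length one, these are exactly the identities \eqref{eq:conj}. They imply the others, because the substitution $\ch(\cF)=\ch(\overline\cF)+\ch(F)$ shows that $\overline\mu_a$ lies in the ideal generated by the classes $\ch_{a_j}(\overline\cF^{(j)})$.

For $\M=X^{[n]}$, Theorem \ref{thm:main} therefore gives \eqref{eq:diagonals}. Push this identity forward to $\M^\ell$. For $(d,\ell)=(2n,1)$ the result is $\alpha=\deg(\alpha)\,c_\M$. For $\alpha=1$ and $\ell=2n+1$ it is $\Gamma^{2n+1}(\M,c_\M)=0$.\qed

\subsection{What is needed for a general \texorpdfstring{$\M$}{M}}

The geometry of the Hilbert scheme is essential only in Lemma \ref{lem:push}.

\begin{remark}
Conjecture \ref{conj} holds for every $\M$ satisfying
\begin{equation}\label{eq:needed}
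q_\star R_\star(\M\times X^N)\subset R_\star(X^N)\quad\text{for all }N.
\end{equation}
Indeed, in place of \eqref{eq:low}, the class $\ch_0(\cF)$ is a constant, and $\ch_1(\cF)=L+D$ with $L$ a tautological divisor on $\M$ and $D$ a divisor on $X$. In the proof of Theorem \ref{thm:criterion}, a factor $D$ in $\mu_a$ only produces an exterior product with $D$, and a factor $L$ can be absorbed into $\gamma$ without affecting the hypothesis. In the proof of Theorem \ref{thm:main}, a factor $\ch_1(\overline\cF)=L$ can be absorbed into $\alpha$, which preserves $d+\ell$, and $\ch_2(\overline\cF)$ still has degree zero on the fibers over $\M$. The rest is unchanged. We do not prove \eqref{eq:needed} for moduli spaces other than $X^{[n]}$.
\end{remark}

\end{document}
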